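\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\nx}{\mathsf{next}}

\title{Dynamic Interval Set Cover, Simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dynamic interval set cover, points and intervals on the line are inserted and deleted, and one has to maintain a small family of the intervals that covers the points. Chan, He, Suri, and Xue [SODA'22] proved that a $(1+\eps)$-approximate solution can be maintained in $O(\log^3 n/\eps)$ amortized time per update. We give a simpler proof of this theorem. The points and intervals are kept in a balanced search tree, and the solution at each node is obtained by splicing the solutions at its two children with $O(1/\eps)$ steps of the greedy algorithm. The same proof improves the update time to $O(\log^2 n/\eps)$ in the worst case, with no loss in construction or query time.
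\end{abstract}

\section{Introduction}

\emph{Interval set cover} is the one-dimensional case of geometric set cover. Given a set $S$ of points in $\R$ and a set $\I$ of intervals, we look for the fewest intervals of $\I$ whose union contains $S$. The static problem is solved exactly by the greedy algorithm, which repeatedly covers the leftmost uncovered point with the interval that reaches farthest to the right. The dynamic problem is harder because the optimum is unstable: deleting one long interval can raise it from $1$ to $\Omega(n)$, where $n=|S|+|\I|$.

Agarwal et al.~\cite{ACSXX} gave the first fully dynamic $(1+\eps)$-approximation with sublinear update time. Their amortized bound is $O(n^\delta/\eps)$ for any constant $\delta>0$. Chan, He, Suri, and Xue~\cite{CHSX} lowered it to $O(\log^3 n/\eps)$. This is the lead result of their paper, and we know of no other proof of a polylogarithmic bound. Later work by Khan et al.~\cite{KLRSW} achieves polylogarithmic update time for boxes in any fixed dimension, but with a fixed set of ranges and a polylogarithmic approximation factor.

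\subsection{Results.}

We give a short proof of the interval theorem of~\cite[Section~2]{CHSX}, including its construction and query bounds. The data structure is deterministic. Its update time is smaller by a logarithmic factor and holds in the worst case; see Table~\ref{tab} and Theorem~\ref{thm}. The other five results of~\cite{CHSX}, on planar or weighted ranges, are not treated here.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|l|l|}
\hline
 & Update & Construction & Size & Membership & Reporting\\ \hline
Previous \cite{CHSX} & $\log^3 n/\eps$, amortized & $n\log^2 n$ & $1$ & $\log n$ & $k\log n$\\
New & $\log^2 n/\eps$, worst case & $n\log^2 n$ & $1$ & $\log n$ & $k\log n$\\ \hline
\end{tabular}
\caption{Asymptotic time bounds for $(1+\eps)$-approximate dynamic interval set cover. The maintained solution has size $k$.}
\label{tab}
\end{table}

\subsection{Techniques.}

Chan et al.\ partition the line recursively. A subproblem with small optimum is solved from scratch, and one with large optimum is solved by a union of solutions for its parts. Errors accumulate in these unions, so $\eps$ has to shrink from level to level. Each subproblem has three support structures and is rebuilt periodically, and the analysis uses separate recurrences for one-sided and two-sided intervals.

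We also use a hierarchy and the greedy algorithm, but our induction does not involve the approximation factor. We maintain a local property instead: \emph{every non-greedy step is preceded by at least $1/\eps$ greedy steps}. Two solutions with this property can be spliced into one with exactly the same property, whatever their sizes. Hence nothing accumulates, and there is no distinction between small and large optima. Moreover, an interval is stored only at its left endpoint, so long intervals need no special treatment. The greedy algorithm jumps over the part of a solution that a long interval makes redundant, and that part remains available lower in the tree in case the interval is deleted. An update is then an ordinary update of an augmented search tree.

Several ingredients come from earlier work. Forming a node's list from pieces of its children's lists is the method of Overmars and van Leeuwen~\cite{OvL} for convex hulls and maxima. Charging one unit of error to a neighboring stretch of $\Theta(1/\eps)$ optimal choices is the idea behind the borders of Compton, Mitrovi\'c, and Rubinfeld~\cite{CMR} for dynamic interval scheduling. For the same problem, Gavryushkin et al.~\cite{GKKL} described the greedy algorithm by a successor function, as we do. Our contribution is the splicing rule of Section~\ref{sec-splice}.

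\subsection{Preliminaries.}

Intervals are closed, $0<\eps\le1$, and $\opt$ is the minimum size of a set cover. An instance is \emph{feasible} if it has a set cover. As in~\cite{ACSXX,CHSX}, the solution is an implicitly stored multi-set of intervals, and infeasibility must be detected. A \emph{size query} asks for the size of the solution, a \emph{membership query} for the multiplicity of a given interval in it, and a \emph{reporting query} for all of its elements.

We use only two standard facts about balanced trees.
\begin{enumerate}
\item[(T1)] A red-black tree with $n$ ordered items at its leaves has height $O(\log n)$. An insertion or deletion takes $O(\log n)$ worst-case time and alters the subtrees of only $O(\log n)$ nodes~\cite{CLRS}.
\item[(T2)] Sorted lists of length at most $n$ can be stored, with their lengths, so that predecessor and successor search, splitting at a key, and concatenation take $O(\log n)$ worst-case time. By path copying, these operations leave their input lists intact~\cite{Myers}.
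\end{enumerate}

\section{Unweighted Interval Set Cover}

Fix $t=\lceil1/\eps\rceil+1$, and note that $t\ge2$.

\subsection{Chains.}

For an instance $(S,\I)$, feasible or not, and for $x\in\R\cup\{\pm\infty\}$, define
\[
\nx(x)=\min\{s\in S:\ s>x\text{ and no interval of $\I$ contains both $x$ and $s$}\},
\]
where $\min\emptyset=\infty$. This function is nondecreasing: if $x\le y<s$, then an interval containing $x$ and $s$ also contains $y$. Among the intervals that start at or before $x$, if there are any, let $I(x)$ be the one that ends last, with ties broken in favor of the longer interval. The greedy algorithm iterates $\nx$ from $-\infty$ and takes $I(p)$ for each point $p$ that it visits. We allow it an occasional shorter step.

Let $p_1<\dots<p_k$ be points of $S$, where $k\ge0$, and put $p_0=-\infty$ and $p_{k+1}=\infty$. For $1\le i\le k$, the \emph{type} of $p_i$ is \emph{greedy} if $p_i=\nx(p_{i-1})$ and \emph{early} if $p_i<\nx(p_{i-1})$. The sequence is a \emph{chain} if
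\begin{enumerate}
\item[(C1)] $p_i\le\nx(p_{i-1})$ for $1\le i\le k+1$, and
\item[(C2)] every early point is immediately preceded by at least $t-1$ greedy points.
\end{enumerate}

\begin{lemma}\label{lem-chain}
If $p_1,\dots,p_k$ is a chain of a feasible instance, then $I(p_1),\dots,I(p_k)$ form a set cover and $k\le(1+\eps)\,\opt$. Moreover, $p_i\in I(p_i)$ for $1\le i\le k$, and every interval of $\I$ contains at most two points of the chain.
\end{lemma}

\begin{proof}
Some interval contains $p_i$, so $I(p_i)$ does. Any point $s\in S$ outside the chain satisfies $p_i<s<p_{i+1}\le\nx(p_i)$ for some $i$. Then some interval contains both $p_i$ and $s$, so $i\ge1$ and $s\in I(p_i)$.

The chain points in any one interval are consecutive, and all but the first are early. By (C2), there are at most two of them. Since at most one of them is greedy, the chain has at most $\opt$ greedy points. By (C2) again, it has at most $\opt/(t-1)\le\eps\cdot\opt$ early points.
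\end{proof}

\subsection{Splicing two chains.}\label{sec-splice}

Call the points and intervals \emph{items}, and sort them together, points by position and intervals by left endpoint. In case of a tie, intervals precede points and longer intervals precede shorter ones. Cut the sorted list into a prefix $(S_L,\I_L)$ and a suffix $(S_R,\I_R)$, and let $\nx_L$ and $\nx_R$ be the functions of these two instances. Given a chain $A$ of the prefix and a chain $B$ of the suffix, we \emph{splice} them as follows.

\begin{enumerate}
\item Let $g_0$ be the last point of $A$, or $-\infty$ if $A$ is empty. Compute $g_i=\nx(g_{i-1})$ for $i=1,\dots,2t$.
\item Let $q_1,q_2,\dots$ be the points of $B$ greater than $g_t$, in increasing order and padded with $\infty$. If one of $q_1,\dots,q_t$ is an early point of $B$, let $j$ be its index. Otherwise let $j=1$.
\item Output $A$, then those of $g_1,\dots,g_{2t}$ that are less than $q_j$, then the points of $B$ from $q_j$ on.
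\end{enumerate}

The point $q_j$ may become early. Step~2 chooses it so that it either was early already or is far from the next early point.

\begin{lemma}\label{lem-splice}
The output is a chain of $(S,\I)$.
\end{lemma}

\begin{proof}
No interval of $\I_R$ contains a point of $S_L$. So for $x\in S_L\cup\{-\infty\}$, either $\nx(x)=\nx_L(x)$, or $\nx_L(x)=\infty$ and $\nx(x)\in S_R$. Hence the points of $A$ keep their types in the output.

Since $\nx_L(g_0)=\infty$ by (C1), we also get $g_1\in S_R\cup\{\infty\}$. Every interval of $\I_L$ therefore starts at or before $g_1$, and so ends before $g_2=\nx(g_1)$. Thus the entire prefix lies to the left of $g_2$, and as $g_2\le g_t$,
\begin{equation}\label{eq}
\nx(x)=\nx_R(x)\qquad\text{for all }x\ge g_t.
\end{equation}
Hence the points of $B$ after $q_j$ keep their types as well, and $q_i\le\nx(q_{i-1})$ for all $i>j$. The new points $g_i$ are greedy by definition.

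For (C1), it remains to check the step into $q_j$. Let $q_0$ be the last point of $B$ that is at most $g_t$, or $-\infty$ if there is none. We claim that $q_i\le g_{t+i}$ for $0\le i\le t$. This holds for $i=0$, and then by induction, monotonicity, and~\eqref{eq},
\[
q_i\le\nx_R(q_{i-1})\le\nx_R(g_{t+i-1})=g_{t+i}.
\]
In particular, $g_0<q_j\le g_{2t}$. So the largest $m$ with $g_m<q_j$ is less than $2t$, and $q_j\le g_{m+1}=\nx(g_m)$, as required.

For (C2), the early points of $A$ are unaffected. If $q_j$ is finite, then $q_j>g_t$, so $q_j$ is immediately preceded by $m\ge t$ greedy points. Finally, let $q_i$ be early, with $i>j$. Its $t-1$ immediate predecessors in $B$ are greedy. They all come after $q_j$, because either $q_j$ is early in $B$, or $j=1$ and $i>t$. They therefore appear in the output and are still greedy.
\end{proof}

\subsection{The data structure.}

Store the sorted items at the leaves of a red-black tree. The items below a node $v$ form an instance $(S_v,\I_v)$ of size $n_v$. In addition to its search key, $v$ stores
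\begin{enumerate}
\item[(a)] the rightmost point of $S_v$ and the interval of $\I_v$ that ends last;
\item[(b)] the rightmost point $u_v$ of $S_v$ that $\I_v$ does not cover;
\item[(c)] a chain of $(S_v,\I_v)$, as a list of the kind in (T2).
\end{enumerate}
A missing point or endpoint is recorded as $-\infty$. The chain at a leaf is $(p)$ if the leaf holds a point $p$, and is empty if it holds an interval.

\subsubsection*{Computing a node.}
Let $v$ have left child $L$ and right child $R$. The fields (a) are maxima of the children's fields. For (b), we have $u_v=u_R$ if $u_R$ is greater than the last right endpoint in $\I_L$, and $u_v=u_L$ otherwise. This takes $O(1)$ time.

Using (a), we can evaluate $I(x)$ and $\nx(x)$ in the instance of any node in $O(\log n)$ time. Indeed, the items starting at or before $x$ make up $O(\log n)$ subtrees, and $I(x)$ is the best interval stored at their roots. Then $\nx(x)$ is the first point beyond both $x$ and $I(x)$. We find it by one descent, going left whenever the rightmost point of the left child qualifies.

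We obtain (c) by splicing the chains of $L$ and $R$, which is correct by Lemma~\ref{lem-splice}. Only $g_0,\dots,g_{2t}$ and $q_0,\dots,q_t$ need to be found, and we stop either sequence when it reaches $\infty$. The type of each $q_i$ is tested by one evaluation of $\nx_R$. Thus a splice uses $O(\min\{t,n_v\})$ evaluations and list operations. It takes $O(\min\{t,n_v\}\log n)$ time and leaves the children's chains intact.

\subsubsection*{Answering queries to the solution.}
The instance is feasible if and only if $u_v=-\infty$ at the root. In that case, our solution is $I(p_1),\dots,I(p_k)$, where $p_1,\dots,p_k$ is the chain at the root. It is a $(1+\eps)$-approximation by Lemma~\ref{lem-chain}. A size query returns the stored length $k$. A reporting query evaluates each $I(p_i)$, in $O(k\log n)$ total time. For a membership query $[a,b]$, Lemma~\ref{lem-chain} shows that only the first two chain points $p\ge a$ can have $I(p)=[a,b]$. We find and test them in $O(\log n)$ time.

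\subsubsection*{Update and construction time.}
To insert or delete an item, we update the tree and recompute, from the bottom up, the nodes whose subtrees were altered. There are $O(\log n)$ of them by (T1), and the fields of all other nodes remain valid. An update thus takes $O(t\log^2 n)=O(\log^2 n/\eps)$ time. Initially, we sort the items and compute all nodes from the bottom up, in $O(\sum_v n_v\log n)=O(n\log^2 n)$ time. This proves the theorem.

\begin{theorem}\label{thm}
For every $0<\eps\le1$, a $(1+\eps)$-approximate solution to unweighted interval set cover can be maintained deterministically, under insertions and deletions of points and intervals, in $O(\log^2 n/\eps)$ worst-case time per update. The data structure is built in $O(n\log^2 n)$ time. It answers a size query in $O(1)$ time, a membership query in $O(\log n)$ time, and a reporting query in $O(k\log n)$ time. Here $n$ is the current number of points and intervals, and $k$ is the size of the solution.
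\end{theorem}

\section{Conclusion and Future Work}

Nearly greedy solutions can be spliced without loss, and this turns dynamic interval set cover into the maintenance of an augmented search tree. We leave two questions open.
\begin{itemize}
\item Can the update time be reduced to $O(\log n/\eps)$, the bound known for interval scheduling~\cite{CMR}?
\item Is there a similar local invariant for unit squares or weighted intervals? It might simplify the corresponding results of~\cite{CHSX}.
\end{itemize}

\begin{thebibliography}{9}

\bibitem{ACSXX}
Pankaj K. Agarwal, Hsien-Chih Chang, Subhash Suri, Allen Xiao, and Jie Xue.
\newblock Dynamic geometric set cover and hitting set.
\newblock {\em ACM Transactions on Algorithms}, 18, Article 40, 2022. Preliminary version in SoCG'20. arXiv:2003.00202.

\bibitem{CHSX}
Timothy M. Chan, Qizheng He, Subhash Suri, and Jie Xue.
\newblock Dynamic geometric set cover, revisited.
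\newblock In {\em Proceedings of the ACM-SIAM Symposium on Discrete Algorithms (SODA)}, 2022. Section numbers refer to arXiv:2111.01196.

\bibitem{CMR}
Spencer Compton, Slobodan Mitrovi\'c, and Ronitt Rubinfeld.
\newblock New partitioning techniques and faster algorithms for approximate interval scheduling.
\newblock arXiv:2012.15002.

\bibitem{CLRS}
Thomas H. Cormen, Charles E. Leiserson, Ronald L. Rivest, and Clifford Stein.
\newblock {\em Introduction to Algorithms}, Chapters 13--14.
\newblock MIT Press, 3rd edition, 2009.

\bibitem{GKKL}
Alex Gavryushkin, Bakhadyr Khoussainov, Mikhail Kokho, and Jiamou Liu.
\newblock Dynamic algorithms for interval scheduling on a single machine.
\newblock arXiv:1412.8005, 2014.

\bibitem{KLRSW}
Arindam Khan, Aditya Lonkar, Saladi Rahul, Aditya Subramanian, and Andreas Wiese.
\newblock Online and dynamic algorithms for geometric set cover and hitting set.
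\newblock In {\em Proceedings of the Symposium on Computational Geometry (SoCG)}, 2023. arXiv:2303.09524.

\bibitem{Myers}
Eugene W. Myers.
\newblock Efficient applicative data types.
\newblock In {\em Proceedings of the 11th ACM Symposium on Principles of Programming Languages (POPL)}, pages 66--75, 1984.

\bibitem{OvL}
Mark H. Overmars and Jan van Leeuwen.
\newblock Maintenance of configurations in the plane.
\newblock {\em Journal of Computer and System Sciences}, 23(2):166--204, 1981.

\end{thebibliography}

\end{document}
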